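\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title[On the roof and base criterion]
{On the roof and base criterion for Kleshchev multipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\up}{\operatorname{up}}
\newcommand{\roof}{\operatorname{roof}}
\newcommand{\down}{\operatorname{down}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\tilde e}
\newcommand{\f}{\tilde f}

\begin{document}

\begin{abstract}
Let the level one crystals $B(\Lambda_m)$ of type $A^{(1)}_{e-1}$ be
realized on $e$-restricted partitions. Ariki, Kreiman and Tsuchioka
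described the component $B(d_1\Lambda_0+d_2\Lambda_m)$ of
$B(\Lambda_0)^{\otimes d_1}\otimes B(\Lambda_m)^{\otimes d_2}$ by means
of two $e$-cores attached to a partition, its roof and its base. We give
a short proof of their theorem from the signature rule alone. It rests on
closed formulas for the roof and the base, which count beads in intervals
of length $e$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal H_n(Q,q)$ be a Hecke algebra of type $B$ in which $q$ is a
primitive $e^{th}$ root of unity, $e\ge2$, and $-Q=q^m$ with $0\le m<e$.
By a theorem of Ariki \cite{A}, its simple modules are labelled by the
elements of size $n$ in the component
$$
B(\Lambda_0+\Lambda_m)\subset B(\Lambda_0)\otimes B(\Lambda_m)
$$
of a tensor product of two crystals of type $A^{(1)}_{e-1}$. These labels
are the {\bf Kleshchev bipartitions}. Their definition is recursive, but
Ariki, Kreiman and Tsuchioka \cite[Theorem 9.5]{AKT} found a direct test:
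$\lambda\otimes\mu$ lies in the component exactly when
$$
\tau_m(\base(\lambda))\supset\roof(\mu).
$$
Here $\roof$, $\base$ and $\tau_m$ are computed by moving beads on an
abacus. The same test, applied to neighbouring factors, describes the
component $B(d_1\Lambda_0+d_2\Lambda_m)$ in any level
\cite[Corollary 9.6]{AKT}.

The proof in \cite{AKT} starts from Littelmann's criterion
\cite[Theorem 10.1]{L}, which compares the final direction of one
Lakshmibai-Seshadri path with the initial direction of the next. Three
translations are then needed. The initial direction is the roof, by the
roof lemma of Kreiman, Lakshmibai, Magyar and Weyman \cite{KLMW}. The
final direction is the base, by a long analysis of the abacus
\cite[\S7, \S8]{AKT}. Finally, $\tau_m$ comes from a computation in the
affine Weyl group. Later work has gone in other directions. Jacon \cite{J}
characterized Kleshchev multipartitions by a different recursion. Jacon
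and Lecouvey \cite{JL} reduced the computation of keys in higher level to
the level one algorithm, which they take as known. Allen et al.\
\cite{AIMMUW} gave a test for $e=2$ and any multicharge. We are not aware
of an earlier proof of the above criterion, for general $e$, which avoids
the three translations.\footnote{For $e=2$ and $e=3$ there are equivalent
numerical tests, due to Mathas and to Fayers respectively. See
\cite[\S9]{AKT}.}

The purpose of this article is to give such a proof. It uses no paths,
Demazure crystals or Weyl group, and from \cite{AKT} and \cite{KLMW} it
takes only the definitions. There are two steps. In section 3 we show that
the number of beads of the base beyond a given position is the least
number of beads that can be caught in a suitable family of disjoint
intervals of length $e$. A similar formula, with overlapping intervals,
holds for the roof. To prove this we only look at a single down or up
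operation. In section 4 we show that the effect of a Kashiwara operator on
these families is compensated by sliding some intervals one place. It
follows that the test is constant on connected components, and in section
5 we finish by inspecting highest weight elements.

This last step is a standard way to identify a component; Gerber and
Gruber \cite{GG} have recently used it to describe the highest component
of a tensor product in finite type through Demazure crystals. The use of
an extremum over families as an invariant is modelled on Greene's theorem
\cite{G}. The analogy between the roof and the keys of Lascoux and
Sch\"utzenberger \cite{LS} is due to \cite{KLMW} and is developed in
\cite{JL}. Our formulas were suggested by regarding the translates $J+ke$
of a set of beta numbers as the columns of a tableau, and computing its
keys with the column rule of \cite{NY}. None of these results enters the
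proof.

\section{Preliminaries}

We fix $e\ge2$. Congruences are modulo $e$, intervals are intervals of
integers, and $\chi_X$ is the characteristic function of a set $X$.

Every partition $\lambda=(\lambda_0,\lambda_1,\dots)$ below carries a
{\bf charge} $m\in\Z$. The node in row $a$ and column $b$ has
{\bf content} $m-a+b$, and it is an {\bf $i$-node} if its content is
congruent to $i$. We encode $\lambda$ by its set of {\bf beta numbers}
$$
J=\{\lambda_k+m-k\mid k\ge0\},
$$
whose elements we call {\bf beads}. Operations defined on $J$ are also
regarded as operations on $\lambda$. Adding a node of content $x$ to
$\lambda$ amounts to moving a bead from $x$ to the vacant position $x+1$.
Put
$$
n_J(a)=|\{x\in J\mid x>a\}|.
$$
If $\lambda$ and $\mu$ have the same charge and have beta numbers $J$ and
$K$, then $\lambda\subset\mu$ if and only if $n_J(a)\le n_K(a)$ for all
$a$.

The partition $\lambda$ is {\bf $e$-restricted} if
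$\lambda_k-\lambda_{k+1}<e$ for all $k$, that is, if $J$ meets $[y-e,y)$
for every $y\in J$. It is an {\bf $e$-core} if the set
$$
U(J)=\{x\in J\mid x-e\notin J\}
$$
is empty.

We need the following description of the crystals, which combines the
theorem of Misra and Miwa \cite{MM} with Kashiwara's tensor product rule
\cite{K}. The conventions are those of \cite{AKT}. The crystal
$B(\Lambda_m)$ is the set of $e$-restricted partitions of charge $m$. Given
$$
\underline\lambda=\lambda^{(1)}\otimes\cdots\otimes\lambda^{(r)}\in
B(\Lambda_{m_1})\otimes\cdots\otimes B(\Lambda_{m_r})
$$
and $i\in\Z/e\Z$, write $A$ for each addable $i$-node and $R$ for each
removable $i$-node, reading $\lambda^{(r)},\dots,\lambda^{(1)}$ in turn,
each in order of decreasing content. This is the {\bf $i$-word}. Delete
adjacent pairs $RA$ until none is left. Then $\f_i$ adds the node of the
last surviving $A$, and $\e_i$ removes the node of the first surviving
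$R$; the result is $0$ if there is no such letter. The subcrystal
$B(\Lambda_{m_1}+\cdots+\Lambda_{m_r})$ is the connected component of
$\emptyset\otimes\cdots\otimes\emptyset$.

\begin{lemma}
\label{neighbours}
In the $i$-word, the letter $A$ on which $\f_i$ acts is neither
immediately preceded by $R$ nor immediately followed by $A$.
\end{lemma}
\begin{proof}
In the first case it would be deleted. In the second case the following
$A$ would survive as well.
\end{proof}

The up operation below is from \cite{KLMW}, and the down operation is from
\cite{AKT}.

\begin{defn}
\label{up and down}
Suppose that $U(J)\ne\emptyset$.
\begin{itemize}
\item[(1)]
Let $p=\min U(J)$ and
$$
q=\min\bigl(\{x>p-e\mid x\in J,\ x+e\notin J\}\cup\{p\}\bigr).
$$
Then $\down(J)=(J\setminus\{q\})\cup\{p-e\}$.
\item[(2)]
Assume that $J$ is $e$-restricted. Let $p=\max U(J)$ and $q=\min V(J)$,
where
$$
V(J)=\{x>p\mid x\not\equiv p,\ x-e\in J,\ x\notin J\}.
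$$
Then $\up(J)=(J\setminus\{p\})\cup\{q\}$.
\end{itemize}
The $e$-cores reached from $J$ by iterating these operations are denoted
by $\base(J)$ and $\roof(J)$ respectively. An $e$-core is its own base
and roof.
\end{defn}

\begin{lemma}
\label{well defined}
If $\lambda$ is $e$-restricted, then $\base(\lambda)$ and $\roof(\lambda)$
are well defined, and $\base(\lambda)\subset\lambda\subset\roof(\lambda)$.
\end{lemma}
\begin{proof}
The down operation strictly shrinks the partition, which settles the base.

For the up operation, pick $x\in J\cap(p-e,p)$. The first vacant position
among $x+e,x+2e,\dots$ lies in $V(J)$, so $q$ exists. We check that
$\up(J)$ meets $[y-e,y)$ for every $y\in\up(J)$. For $y<p$ this is
inherited from $J$. For $y>p$ we have $y-e\in J$, so only $y=p+e$ needs
attention. In that case either $x+e\in J$ or $p<q\le x+e$, and both give a
bead in $(p,p+e)$. Hence $\up(J)$ is $e$-restricted. Moreover,
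$\Z_{\le s}\subset J$ implies $\Z_{\le s}\subset\up(J)$, and only finitely
many $e$-restricted sets of a given charge contain $\Z_{\le s}$. Since each
step strictly enlarges the partition, the iteration stops.
\end{proof}

\section{Formulas for Base and Roof}

We call $(c,c+e]$ the {\bf window} at $c$. The number of beads in it is
$$
w_J(c)=n_J(c)-n_J(c+e).
$$
We have
\begin{equation}
\label{step}
w_J(c)-w_J(c-1)=\chi_J(c+e)-\chi_J(c),
\end{equation}
and this is positive exactly when $c+e\in U(J)$.

\begin{defn}
Let $a\in\Z$.
\begin{itemize}
\item[(1)]
An {\bf $a$-packing} is a sequence of integers $P=(c_0,c_1,\dots)$ such
that $c_{k+1}\ge c_k+e$ for all $k\ge0$, and $c_k=a+ke$ for $k\gg0$. We put
$$
\cost_J(P)=\sum_{k\ge0}w_J(c_k).
$$
\item[(2)]
An {\bf $a$-covering} is a sequence of integers $C=(\dots,c_{-2},c_{-1})$
such that $c_{k+1}\le c_k+e$ for all $k\le-2$, and $c_k=a+ke$ for $k\ll0$.
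We put
$$
\cost_J(C)=-n_J(a-Ne)+\sum_{k=-N}^{-1}w_J(c_k),
$$
which is independent of $N$ for $N\gg0$.
\end{itemize}
We denote the infimum of $\cost_J$ over $a$-packings by $\beta_J(a)$, and
that over $a$-coverings by $\rho_J(a)$.
\end{defn}

Thus the windows of a packing do not overlap, and those of a covering
leave no gaps.

\begin{lemma}
\label{core case}
If $J$ is an $e$-core, then $\beta_J(a)=n_J(a)$ and $\rho_J(a)=-n_J(a)$.
\end{lemma}
\begin{proof}
Both packings and coverings satisfy $c_k\le a+ke$ for all $k$, and $w_J$
is weakly decreasing by (\ref{step}). So the cost is least when $c_k=a+ke$
for all $k$, and then the sums telescope.
\end{proof}

\begin{lemma}
\label{down lemma}
If $J'=\down(J)$, then $\beta_{J'}(a)=\beta_J(a)$.
\end{lemma}
\begin{proof}
Let $p$ and $q$ be as in Definition \ref{up and down}(1). Put $u=p-e$ and
$I=[u,q)$, and write $w=w_J$ and $w'=w_{J'}$. As $q\le u+e$, the intervals
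$I$ and $I-e$ are disjoint. From $n_{J'}=n_J-\chi_I$ we get
$$
w'=w-\chi_I+\chi_{I-e}.
$$
By (\ref{step}) and the minimality of $p$ and $q$, the function $w$ is
weakly decreasing on $(-\infty,u-1]$, satisfies $w(u)=w(u-1)+1$, and is
weakly increasing on $I$. We also have $q\notin J'$ and $q-e\in J'$, the
latter because $q=p$ or $q\notin U(J)$. Therefore
\begin{align}
\label{down1}
w(u-1)&\le w(c)-1=w'(c)&&(c\in I),\\
\label{down2}
w'(q-e)&=w'(q-e-1)-1=w(q-e-1)\le w(c)&&(c\in I-e).
\end{align}

Let $P$ be an $a$-packing. It suffices to show that both $\beta_J(a)$ and
$\beta_{J'}(a)$ are at most the smaller of $\cost_J(P)$ and
$\cost_{J'}(P)$. Each of $I$ and $I-e$ contains at most one term of $P$.
If both or neither do, the two costs are equal. Two cases remain.
\begin{itemize}
\item[(a)]
Suppose that $c_k\in I$ and no term lies in $I-e$. The smaller cost is
$\cost_{J'}(P)$. Either $k=0$ or $c_{k-1}<u-e$, so lowering $c_k$ to $u-1$
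gives an $a$-packing $P'$. By (\ref{down1}),
$\cost_J(P')\le\cost_{J'}(P)$.
\item[(b)]
Suppose that $c_k\in I-e$ and no term lies in $I$. The smaller cost is
$\cost_J(P)$. We have $c_{k+1}\ge q$, so raising $c_k$ to $q-e$ gives an
$a$-packing $P'$. By (\ref{down2}), $\cost_{J'}(P')\le\cost_J(P)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
\label{up lemma}
If $J'=\up(J)$, then $\rho_{J'}(a)=\rho_J(a)$.
\end{lemma}
\begin{proof}
Let $p$ and $q$ be as in Definition \ref{up and down}(2), and put
$I=[p,q)$. From $n_{J'}=n_J+\chi_I$ we get, for every $a$-covering $C$,
\begin{equation}
\label{difference}
\cost_{J'}(C)-\cost_J(C)=|\{k\mid c_k\in I\}|-|\{k\mid c_k+e\in I\}|.
\end{equation}
Sorting $C$ into weakly increasing order moves finitely many terms and
preserves both costs. The result is an $a$-covering, because the first
term of $C$ which exceeds a given integer $c$ is at most $c+e$. So we may
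start from a weakly increasing $C$ in each half of the proof.

We first show that $\rho_{J'}(a)\le\cost_J(C)$. If all terms are less than
$p-e$, this follows from (\ref{difference}). Otherwise let $l$ be the
least index with $c_l\ge p-e$, and note that $c_l\le c_{l-1}+e<p$. Raise
$c_k$ to $c_l+(k-l)e$ for every $k>l$. This does not increase $\cost_J$,
since $w_J$ is weakly decreasing on $[p-e,\infty)$ by (\ref{step}) and the
maximality of $p$. In the new covering $C'$, a term $c_k\in I$ has $k>l$,
so that $c_{k-1}+e\in I$. Hence
$\cost_{J'}(C')\le\cost_J(C')\le\cost_J(C)$ by (\ref{difference}).

Next we show that $\rho_J(a)\le\cost_{J'}(C)$. We claim that
\begin{equation}
\label{up1}
w_{J'}(p-e-1)\le w_{J'}(c)\qquad(c\in I-e).
\end{equation}
Indeed, let $x\in J'\cap[p-e,p-1]$. Then $x\in J$, and $x\not\equiv p$ as
$p-e\notin J$. By the minimality of $q$, those of $x,x+e,x+2e,\dots$ which
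are less than $q$ all lie in $J$, hence in $J'$. The window at $c$ is
contained in $(p-e,q)$, so it contains one of them. Distinct $x$ give
distinct beads, and (\ref{up1}) follows.

Call $k$ {\bf bad} if $c_k+e\in I$ and either $k=-1$ or $c_{k+1}\notin I$.
By (\ref{difference}), $\cost_J\le\cost_{J'}$ on coverings without bad
indices. So we may assume that $C$ has a largest bad index $l$. Then
$l=-1$ or $c_{l+1}<p$. Thus, replacing $c_k$ by $\min(c_k,p-e-1)$ for
every $k\le l$ gives an $a$-covering $C'$, and $C'$ has no bad index. The
terms we have changed lay in $[p-e,c_l]\subset I-e$. Hence
$\cost_J(C')\le\cost_{J'}(C')\le\cost_{J'}(C)$ by (\ref{up1}).
\end{proof}

The three lemmas give the following formulas. The infima are attained
because they are finite and the costs are integers.

\begin{thm}
\label{formulas}
Let $J$ be $e$-restricted and $a\in\Z$. Then
$$
n_{\base(J)}(a)=\min_P\,\cost_J(P),\qquad
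-n_{\roof(J)}(a)=\min_C\,\cost_J(C),
$$
where $P$ runs over the $a$-packings and $C$ over the $a$-coverings.
\end{thm}

\begin{Ex}
Take $e=3$ and $\lambda=(2,2,1)$ of charge $0$. Then
$J=\{2,1,-1\}\cup\Z_{\le-3}$, and one step of each operation gives
$$
\base(J)=\{2,-1,-2\}\cup\Z_{\le-3},\qquad
\roof(J)=\{5,2,-1\}\cup\Z_{\le-3}.
$$
The value $n_{\base(J)}(0)=1$ is the cost of the $0$-packing
$(-3,3,6,9,\dots)$, and the value $-n_{\roof(J)}(4)=-1$ is the cost of the
$4$-covering $(\dots,-11,-8,-5,-3,-3)$.
\end{Ex}

\section{A crystal invariant}

\begin{defn}
For $e$-restricted $J$ and $K$ of any charges, we put
$$
D(J,K)=\min_{a\in\Z}\bigl(n_{\base(J)}(a)-n_{\roof(K)}(a)\bigr).
$$
\end{defn}

The minimum exists, as the difference is constant for $a\gg0$ and for
$a\ll0$. A {\bf configuration} is a pair $(P,C)$ of an $a$-packing and an
$a$-covering, for some common $a$. By Theorem \ref{formulas}, $D(J,K)$ is
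the least value of the cost $\cost_J(P)+\cost_K(C)$ of a configuration.

It is convenient to put $J$ and $K$ on one line. Let $L$ be the disjoint
union of two copies of $\Z$, ordered so that the first copy lies below the
second. For $v\in L$, let $n(v)$ and $\chi(v)$ mean $n_J(v)$ and
$\chi_J(v)$ on the first copy, and $n_K(v)$ and $\chi_K(v)$ on the second.
Then
\begin{equation}
\label{shift}
n(v-1)=n(v)+\chi(v),\qquad n(v+1)=n(v)-\chi(v+1).
\end{equation}

Place the windows of $P$ on the first copy and those of $C$ on the second,
and list them in the order
$$
c_0,\ c_1,\ c_2,\ \dots\quad\dots,\ c_{-2},\ c_{-1}.
$$
Cut the list between neighbours $c_k$ and $c_{k+1}$ whenever
$c_{k+1}\ne c_k+e$. We call the finitely many pieces {\bf blocks}. The two
infinite tails belong to the same block. A {\bf run} consists of all the
windows of a block from one given window to another, inclusive. A run
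tiles an interval $(y,z]$ of $L$ with $y\equiv z$, and we denote it by this
interval. For any division of the blocks into finitely many runs,
telescoping gives
\begin{equation}
\label{runs}
\cost_J(P)+\cost_K(C)=\sum_{\text{runs }(y,z]}\bigl(n(y)-n(z)\bigr).
\end{equation}
For the infinite run, the tail of $P$ contributes $n_J(y)$, and the tail
of $C$ together with the term $-n_K(a-Ne)$ contributes $-n_K(z)$.

To {\bf slide} a run by $s=\pm1$ is to add $s$ to each of its $c_k$. If
the run is infinite, this replaces $a$ by $a+s$ in both $P$ and $C$. A
slide is {\bf allowed} if the result is a configuration.

\begin{lemma}
\label{sliding}
\begin{itemize}
\item[(1)]
Both slides of a whole block are allowed.
\item[(2)]
At least one slide of an initial or final run of a block is allowed.
\item[(3)]
If several blocks have the same left end, or the same right end, then
allowed slides as in (1) and (2), one in each block, may be made
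simultaneously.
\end{itemize}
\end{lemma}
\begin{proof}
At a cut, the required inequality between $c_{k+1}$ and $c_k+e$ is strict,
so it still holds when one side changes by $1$. This proves (1). For a
proper initial or final run there is, in addition, just one equality
$c_{k+1}=c_k+e$ of which only one side moves, and one choice of $s$ turns
it into the required inequality. This proves (2). In (3) we need only
consider a cut of which both sides move. The two blocks at this cut have a
common left or right end, so $c_{k+1}\le c_k$. Hence the cut lies in $C$,
and after sliding we have $c_{k+1}\le c_k+2\le c_k+e$.
\end{proof}

Fix $i\in\Z/e\Z$. Mark a position $v\in L$ with $v\equiv i$ by $A$ if
$(\chi(v),\chi(v+1))=(1,0)$, and by $R$ if $(\chi(v),\chi(v+1))=(0,1)$.
Leave it unmarked if $\chi(v)=\chi(v+1)$. If $J$ and $K$ are the beta
numbers of $\lambda$ and $\mu$, then the marks, read in decreasing order,
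form the $i$-word of $\lambda\otimes\mu$.

\begin{prop}
\label{invariance}
Let $x\in L$ be marked $A$. Suppose that the nearest mark above $x$, if
any, is $A$, and that the nearest mark below $x$, if any, is $R$. Let
$(J',K')$ be obtained from $(J,K)$ by moving the bead at $x$ to $x+1$, and
assume that all four sets are $e$-restricted. Then $D(J',K')=D(J,K)$.
\end{prop}
\begin{proof}
Let $n'$ be the function $n$ for $(J',K')$. Then $n'(x)=n(x)+1$, and
$n'=n$ elsewhere. In particular, $n'(v\pm1)=n(v\pm1)$ whenever $v\equiv i$.

Take a configuration of least cost for $(J,K)$. When we pass to $(J',K')$,
the only runs whose contribution to (\ref{runs}) increases are those with
left end $x$. For each block $(x,z]$, let $v$ be the least marked position
in $(x,z]$, or $v=z$ if there is none. By (\ref{shift}),
$$
n'(x+s)-n'(v+s)=n(x)-n(v)+
\begin{cases}
\chi(v+1)&(s=1),\\
1-\chi(v)&(s=-1).
\end{cases}
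$$
If $v$ is marked, then its mark is $A$, and the last term vanishes for
both values of $s$. If $v$ is unmarked, the last term vanishes for one
value of $s$, and $(x,v]$ is the whole block. In either case Lemma
\ref{sliding} gives an allowed slide of $(x,v]$ for which the last term
vanishes. Make these slides simultaneously. Neither the remaining runs
$(v,z]$ nor the other blocks have left end $x$, so the new configuration
has cost at most $D(J,K)$ for $(J',K')$. Thus $D(J',K')\le D(J,K)$.

Conversely, take a configuration of least cost for $(J',K')$. When we pass
to $(J,K)$, the only runs whose contribution increases are those with
right end $x$. For each block $(y,x]$, let $v$ be the greatest marked
position in $[y,x)$, or $v=y$ if there is none. Now
$$
n(v+s)-n(x+s)=n'(v)-n'(x)+
\begin{cases}
1-\chi(v+1)&(s=1),\\
\chi(v)&(s=-1).
\end{cases}
$$
If $v$ is marked, then its mark is $R$, and the last term vanishes for
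both values of $s$. Otherwise it vanishes for one value, and $(v,x]$ is
the whole block. Sliding the runs $(v,x]$ as before, we obtain
$D(J,K)\le D(J',K')$.
\end{proof}

\section{Kleshchev multipartitions}

If $J$ is an $e$-core, then $J\subset J+e$, and $(J+e)\setminus J$ consists
of the $e$ numbers $M_i+e$, where $M_i$ is the largest bead congruent to
$i$. So the operation $\tau_t$ of \cite{AKT} may be defined as follows.

\begin{defn}
Let $J$ be an $e$-core and $0\le t<e$. Then $\tau_t(J)$ is the union of $J$
and the $t$ largest elements of $(J+e)\setminus J$.
\end{defn}

The operation $\tau_t$ raises the charge by $t$, and $\tau_0$ is the
identity. The partition $\tau_t(\emptyset)$ is the rectangle with $t$ rows
and $e-t$ columns.

\begin{lemma}
\label{tau}
Let $\lambda$ and $\mu$ be $e$-restricted, with beta numbers $J$ and $K$.
Suppose that the charge of $\mu$ exceeds that of $\lambda$ by $t$, where
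$0\le t<e$. Then $\tau_t(\base(\lambda))\supset\roof(\mu)$ if and only if
$$
D(J,K)\ge-t\quad\text{and}\quad D(J+e,K)\ge0.
$$
\end{lemma}
\begin{proof}
We have $\base(J)+e=\base(J+e)$, so the definition of $\tau_t$ gives
$$
n_{\tau_t(\base(J))}(a)=
\min\bigl(n_{\base(J)}(a)+t,\ n_{\base(J+e)}(a)\bigr).
$$
The inclusion says that this is at least $n_{\roof(K)}(a)$ for all $a$.
\end{proof}

We can now prove the theorem of Ariki, Kreiman and Tsuchioka. The
criterion for bipartitions is the case $r=2$, $d=1$.

\begin{thm}[{\cite[Theorem 9.5, Corollary 9.6]{AKT}}]
\label{main}
Let $0\le m<e$, $0\le d\le r$, and
$$
\underline\lambda=\lambda^{(1)}\otimes\cdots\otimes\lambda^{(r)}\in
B(\Lambda_0)^{\otimes d}\otimes B(\Lambda_m)^{\otimes(r-d)}.
$$
Then $\underline\lambda\in B(d\Lambda_0+(r-d)\Lambda_m)$ if and only if the
following hold.
\begin{itemize}
\item[(a)]
$\base(\lambda^{(k)})\supset\roof(\lambda^{(k+1)})$, for $1\le k<r$ with
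$k\ne d$.
\item[(b)]
$\tau_m(\base(\lambda^{(d)}))\supset\roof(\lambda^{(d+1)})$, if $0<d<r$.
\end{itemize}
\end{thm}
\begin{proof}
Let $S$ be the set of elements which satisfy (a) and (b). It contains
$\emptyset\otimes\cdots\otimes\emptyset$.

Suppose that $\f_i\underline\lambda\ne0$, and let $J$ and $K$ be the beta
numbers of $\lambda^{(k)}$ and $\lambda^{(k+1)}$. The pairs $(J,K)$ and
$(J+e,K)$ have the same $i$-word, and it is a consecutive part of the
$i$-word of $\underline\lambda$. So, if $\f_i$ changes one of these two
factors, Lemma \ref{neighbours} shows that Proposition \ref{invariance}
applies to both pairs. Hence $\f_i$ preserves $D(J,K)$ and $D(J+e,K)$, for
every $k$. By Lemma \ref{tau}, $\underline\lambda\in S$ if and only if
$\f_i\underline\lambda\in S$. Thus $S$ is a union of connected components.

Since $\e_i$ removes a node, every component contains an element which is
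killed by all the $\e_i$. It remains to show that such an element
$\underline\lambda$ of $S$ has only empty factors. Suppose not, and let $k$
be minimal with $\lambda^{(k)}\ne\emptyset$. The node at the end of the
last row of $\lambda^{(k)}$ is a removable $i$-node, for some $i$. The only
addable or removable node of $\lambda^{(k)}$ with smaller content is the
addable node in the first column. This is not an $i$-node, because the
length of the last row lies in $[1,e-1]$. So the last letter which
$\lambda^{(k)}$ contributes to the $i$-word is $R$. As
$\e_i\underline\lambda=0$, this letter is deleted with a later $A$.
Therefore one of the empty partitions $\lambda^{(j)}$, $j<k$, has charge
congruent to $i$.

In particular, $k>1$ and $\lambda^{(k-1)}=\emptyset$. Since
$\roof(\lambda^{(k)})\supset\lambda^{(k)}\ne\emptyset$, condition (a)
forces $k-1=d$, and so $i=0$. Now (b) gives
$\lambda^{(k)}\subset\tau_m(\emptyset)$. But this rectangle has charge $m$,
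with $m$ rows and $e-m$ columns, so all its contents lie in $[1,e-1]$. It
has no $0$-node, a contradiction.
\end{proof}

Let $q$ be a primitive $e^{th}$ root of unity in an algebraically closed
field, and consider the cyclotomic Hecke algebra with parameter $q$ and
cyclotomic relation $(T_0+1)^d(T_0+q^m)^{r-d}=0$. Write
$D^{(\lambda^{(r)},\dots,\lambda^{(1)})}$ for the quotient of the Specht
module by the radical of its bilinear form. Ariki's theorem
\cite[Theorem 4.2]{A} states that this quotient is nonzero exactly when
$\underline\lambda\in B(d\Lambda_0+(r-d)\Lambda_m)$. As in \cite{AKT}, we
obtain the following.

\begin{cor}
For $\underline\lambda$ as in Theorem \ref{main}, the module
$D^{(\lambda^{(r)},\dots,\lambda^{(1)})}$ is nonzero if and only if (a) and
(b) hold.
\end{cor}

\end{document}
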